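\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the characteristic polynomial of the derivation of a Heintze group: an elementary proof of quasi-isometry invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrasco Piaggio and Sequeira proved that the quasi-isometry class of a purely real Heintze group $N\rtimes_\alpha\R$ determines the characteristic polynomial of $\alpha$, up to rescaling $\alpha$. We give a short proof of this theorem. Blowing up the boundary map at a Lebesgue point, we make it preserve a homomorphism onto $\R$, and we then pass to the kernels. The argument treats all groups in the same way. It uses neither Orlicz cohomology, nor Pansu's differentiability theorem, nor the bi-Lipschitz rigidity of boundary maps.
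\end{abstract}
\begin{quote}
\footnotesize{\textbf{Keywords}: Heintze group, quasi-isometry, quasisymmetric map, characteristic polynomial, blow-up}
\end{quote}
\begin{quote}
\footnotesize{\textbf{AMS MSC}: 20F67, 30L10, 53C30}
\end{quote}

\section{Introduction}

By a theorem of Heintze \cite{Hei74}, the connected homogeneous manifolds of negative curvature are modelled on the groups $X_\alpha=N\rtimes_\alpha\R$. Here $N$ is a nontrivial simply connected nilpotent Lie group, and $\alpha$ is a derivation of its Lie algebra $\n$ with spectrum in the open right half-plane. The Heintze group $X_\alpha$ is called purely real when this spectrum is real. For large scale questions nothing is lost by considering only this case \cite{Cor18}.

It is conjectured that quasi-isometric purely real Heintze groups are isomorphic; see the survey \cite{Cor18}. Pansu \cite{Pan89c} settled the case of groups of Carnot type, those for which the lowest eigenspace of $\alpha$ generates $\n$. Xie \cite{Xie14} settled the case where $N$ is abelian, and Dymarz, Fisher and Xie \cite{DFX23} that of Carnot-by-Carnot groups. For arbitrary groups, Carrasco Piaggio and Sequeira \cite{CS16} showed that the eigenvalues of $\alpha$, counted with multiplicity, are invariant up to a common factor.

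Their proof rests on three substantial results. Pansu's theorem handles the Carnot type. In the other cases, Orlicz cohomology produces a foliation that boundary maps must preserve \cite{Car17}, and a theorem of Le Donne and Xie \cite{LX16} then shows that these maps are bi-Lipschitz. Finally, an estimate for the Hausdorff distance between cosets leads, through a chain of normalizers, to a normal subgroup suitable for induction. The further invariants of Kivioja, Le Donne and Nicolussi Golo \cite{KLN22} are built on the same reduction to bi-Lipschitz maps.

In this note we obtain the normal subgroup directly, as the kernel of a character, that is, of a continuous homomorphism $N\to\R$. The given boundary map need not preserve the cosets of this kernel. We show that one of its blow-ups does, provided the character is dilated at the largest possible rate.

An example shows how the character should be chosen. Let $N$ be the three-dimensional Heisenberg group, and let $\alpha$ be diagonal with eigenvalues $1,1,2$. The characters of $N$ detect only the eigenvalue $1$. The kernel of a nonzero one is a plane with a distance comparable to $|x|+|z|^{1/2}$, and on this plane both $x$ and $z$ are characters. The shear $(x,z)\mapsto(x+h(z),z)$ is bi-Lipschitz for every $\frac12$-H\"older function $h$, so composing $x$ with a bi-Lipschitz map can give a nowhere differentiable function. In contrast, $z$ is H\"older of exponent $2$. Its composition with a bi-Lipschitz map is therefore constant along the first direction and Lipschitz along the second, and can be differentiated.

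We prove the following statement, which is \cite[Theorem 1.1]{CS16}.

\begin{theorem}\label{main}
Suppose that the purely real Heintze groups $X_\alpha=N_1\rtimes_\alpha\R$ and $X_\beta=N_2\rtimes_\beta\R$ are quasi-isometric, and put $s=\tr(\alpha)/\tr(\beta)$. Then the characteristic polynomials of $\alpha$ and $s\beta$ are equal.
\end{theorem}

As in \cite{CS16}, this determines a diagonalizable derivation up to scale.

\begin{corollary}
If, moreover, $\alpha$ and $\beta$ are diagonalizable, then $\alpha$ and $s\beta$ are conjugate as linear maps.
\end{corollary}

The only input from large scale geometry is the classical extension of quasi-isometries to the boundary. The rest is a volume estimate, Taylor's formula, and the theorems of Lebesgue and Arzel\`a--Ascoli. We do not treat the second theorem of \cite{CS16}, which concerns Jordan forms on Heisenberg groups.

Several ideas are borrowed. Factoring the characteristic polynomial along an invariant normal subgroup, by induction on the dimension, is the strategy of \cite{CS16}. Lemma \ref{volume} is the classical volume estimate of quasiconformal analysis, used on these boundaries in \cite{Pan89b,Xie14}. Lemma \ref{derivative} adapts the description of Sobolev functions by difference quotients. The exponent at which we apply it, and the vanishing of derivatives in the slow directions, already appear in the computations of $L^p$ and Orlicz cohomology in \cite{Pan89a,Car17}. Blowing up at a Lebesgue point is the usual route to Rademacher-type theorems, as in \cite{Pan89c}. The simplification comes from differentiating a single real-valued function, and from staying among quasisymmetric maps throughout the induction.

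\section{Preliminaries on boundaries and characters}\label{prelim}

From now on all derivations have real positive eigenvalues. We write $P_\alpha$ for the characteristic polynomial of $\alpha$, and $\tau_t$ for the automorphism of $N$ with differential $e^{t\alpha}$. A distance $d$ on $N$ is \emph{$\alpha$-homogeneous} if
\begin{enumerate}[label={(H\arabic*)},leftmargin=1.5cm]
\item it induces the manifold topology;
\item it is invariant under left translations;
\item $d(\tau_tx,\tau_ty)=e^td(x,y)$ for all $x,y\in N$ and $t\in\R$.
\end{enumerate}
Closed balls are then compact, because small ones are. Haar measure on $N$ is bi-invariant, and $\tau_t$ multiplies it by $e^{t\,\tr(\alpha)}$. We normalize it so that open balls satisfy
\begin{equation}\label{balls}
|B(x,r)|=r^{\tr(\alpha)}.
\end{equation}

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $\Phi$ between (quasi-)metric spaces is \emph{$\eta$-quasisymmetric} if
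$$d(\Phi(x),\Phi(y))\leq\eta\left(\frac{d(x,y)}{d(x,z)}\right)d(\Phi(x),\Phi(z))\qquad\text{whenever }z\neq x.$$
Its inverse is then quasisymmetric, with a function that depends only on $\eta$. We use the following textbook results.
\begin{enumerate}[label={(Fact \arabic*)},leftmargin=2cm]
\item With any left-invariant Riemannian metric, $X_\alpha$ is Gromov hyperbolic \cite{Hei74}. Its boundary is $N\cup\{\infty\}$, on which the subgroup $N$ acts by left translations, fixing $\infty$. The parabolic visual quasi-metric $\varrho_\alpha$ on $N$ satisfies (H1)--(H3); see \cite{HP97,SX12}.
\item A quasi-isometry $X_\alpha\to X_\beta$ extends to a homeomorphism of the boundaries, compatibly with composition. If the extension sends $\infty_1$ to $\infty_2$, it restricts to a quasisymmetric homeomorphism $(N_1,\varrho_\alpha)\to(N_2,\varrho_\beta)$; see \cite[Chapter 5]{BS07}.
\item If $\varrho$ is a quasi-metric and $a$ is large enough, the infimum of $\sum_i\varrho(x_i,x_{i+1})^{1/a}$ over finite chains from $x$ to $y$ is a distance comparable to $\varrho^{1/a}$; see \cite[Proposition 14.5]{Hei01}. For $\varrho=\varrho_\alpha$, this distance is $a\alpha$-homogeneous by construction.
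\item The measure in (\ref{balls}) is doubling, so Lebesgue's theorem holds: if $f\in L^1_{\mathrm{loc}}(N)$, then for almost every $x$ the mean of $|f-f(x)|$ over $B(x,r)$ tends to $0$ with $r$; see \cite[Chapters 1 and 2]{Hei01}.
\end{enumerate}
We also need the usual compactness property of quasisymmetric maps \cite{TV80}, whose proof we recall.

\begin{lemma}\label{compact}
Let $N_1$ and $N_2$ carry homogeneous distances, and let $y_0\in N_1$ satisfy $d(e,y_0)=1$. Let $\Phi_k:N_1\to N_2$ be $\eta$-quasisymmetric homeomorphisms with $\Phi_k(e)=e$ and $d(e,\Phi_k(y_0))=1$. Then a subsequence converges locally uniformly to an $\eta$-quasisymmetric homeomorphism of $N_1$ onto $N_2$.
\end{lemma}

\begin{proof}
If $x\in B(e,R)$, then $d(e,\Phi_k(x))\leq\eta(R)$. One of the points $e,y_0$ is at distance at least $1/2$ from $x$. Taking it as $z$, we get
$$d(\Phi_k(x),\Phi_k(y))\leq\eta\big(2d(x,y)\big)\,(\eta(R)+1).$$
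So the maps $\Phi_k$ are uniformly bounded and equicontinuous on balls. The same argument applies to their inverses, with $\Phi_k(y_0)$ in place of $y_0$. By Arzel\`a--Ascoli, both sequences converge locally uniformly along a common subsequence. The limits are inverse to each other, and the quasisymmetry inequality passes to the limit.
\end{proof}

We finish with some linear algebra. The differential $\chi\mapsto\chi_*$ identifies the characters of $N$ with the linear forms on $\n$ that vanish on $[\n,\n]$. A nonzero character has \emph{weight} $\mu$ if $\chi_*\circ\alpha=\mu\chi_*$, or equivalently if $\chi\circ\tau_t=e^{\mu t}\chi$ for all $t$. The weights that occur are exactly the eigenvalues of $\alpha$ on $\n/[\n,\n]$. Let $\mu(\alpha)$ be the largest one. Let $V_\lambda\subset\n$ be the generalized eigenspace of $\alpha$ for $\lambda$, and put $V_{\leq\mu}=\bigoplus_{\lambda\leq\mu}V_\lambda$. For an $\alpha$-homogeneous distance $d$ we have three properties.
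\begin{enumerate}[label={(C\arabic*)},leftmargin=1.5cm]
\item If $\mu\geq\mu(\alpha)$, then $V_{\leq\mu}+[\n,\n]=\n$. Since $\n$ is nilpotent, $V_{\leq\mu}$ generates it.
\item If $\chi$ has weight $\mu$, then $|\chi(x)-\chi(y)|\leq C\,d(x,y)^\mu$. Indeed, the function $|\chi(g)|/d(e,g)^\mu$ is invariant under $\tau_t$ and bounded on the compact unit sphere.
\item If $\chi$ has weight $\mu$, then $\ker\chi=\exp(\ker\chi_*)$ is a simply connected nilpotent group of codimension one, and $\alpha$ restricts to a derivation $\alpha'$ of $\ker\chi_*$. The restriction of $d$ to $\ker\chi$ is $\alpha'$-homogeneous, and $P_\alpha(z)=(z-\mu)P_{\alpha'}(z)$.
\end{enumerate}

\section{Difference quotients and derivatives}

The goal of this section is to differentiate the composition of a character with a quasisymmetric map. We start by showing that, when the traces agree, a quasisymmetric map is Lipschitz on average.

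\begin{lemma}\label{volume}
Let $N_1$ and $N_2$ carry distances that are homogeneous for derivations of the same trace $Q$, and let $\Phi:N_1\to N_2$ be an $\eta$-quasisymmetric homeomorphism. For every $R>0$ there is a constant $C_R$ such that
$$\int_{B(e,R)}d(\Phi(x),\Phi(xg))^Q\,dx\leq C_R\,d(e,g)^Q\qquad\text{whenever }d(e,g)\leq1.$$
\end{lemma}

\begin{proof}
Let $r=d(e,g)>0$, and consider the locally finite measure $m(E)=|\Phi(E)|$ on $N_1$. If $z\notin B(x,r)$, then $d(\Phi(x),\Phi(xg))\leq\eta(1)\,d(\Phi(x),\Phi(z))$. As $\Phi$ is onto, $\Phi(B(x,r))$ contains the ball with center $\Phi(x)$ and radius $d(\Phi(x),\Phi(xg))/\eta(1)$. By (\ref{balls}),
$$d(\Phi(x),\Phi(xg))^Q\leq\eta(1)^Q\,m(B(x,r)).$$
It remains to integrate. By Fubini's theorem,
$$\int_{B(e,R)}m(B(x,r))\,dx=\int|B(z,r)\cap B(e,R)|\,dm(z)\leq r^Q\,m(B(e,R+1)).\qedhere$$
\end{proof}

Now fix one group $N$ with an $\alpha$-homogeneous distance. We regard each $X\in\n$ as a left-invariant vector field. For a continuous function $u$, the derivative $Xu$ is the distribution $\langle Xu,\phi\rangle=-\int u\,X\phi\,dx$, where $\phi\in C_c^\infty(N)$. The next lemma is the only place where Jordan blocks need attention.

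\begin{lemma}\label{derivative}
Let $\mu>0$ and $1<p<\infty$. Let $u:N\to\R$ be continuous, and suppose that for every $R>0$ there is a constant $C_R$ such that
\begin{equation}\label{holder}
\Big(\int_{B(e,R)}|u(xg)-u(x)|^p\,dx\Big)^{1/p}\leq C_R\,d(e,g)^\mu\qquad\text{whenever }d(e,g)\leq1.
\end{equation}
Then every $X\in V_{\leq\mu}$ satisfies $Xu\in L^p_{\mathrm{loc}}(N)$ and $(\alpha X)u=\mu\,Xu$.
\end{lemma}

\begin{proof}
By linearity we may take $X\in V_\lambda$ with $\lambda\leq\mu$. Fix $R$ and $\phi\in C_c^\infty(B(e,R))$. The function
$$F(Y)=\int u(x\exp Y)\,\phi(x)\,dx=\int u(x)\,\phi(x\exp(-Y))\,dx$$
is smooth on $\n$, and its differential at $0$ is $Y\mapsto\langle Yu,\phi\rangle$.

Put $Y_t=e^{t\alpha}X$, and let $t\to-\infty$. We have $d(e,\exp Y_t)=e^td(e,\exp X)$. Hence (\ref{holder}) and H\"older's inequality give
$$|F(Y_t)-F(0)|\leq A\,\|\phi\|_q\,e^{\mu t},$$
where $1/p+1/q=1$ and the constant $A=C_R\,d(e,\exp X)^\mu$ does not depend on $\phi$. On the other hand, $e^{-\lambda t}Y_t=e^{t(\alpha-\lambda)}X$ is polynomial in $t$. So $\|Y_t\|^2=o(e^{\lambda t})$ for any norm on $\n$, and Taylor's formula gives
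$$F(Y_t)-F(0)=\langle Y_tu,\phi\rangle+o(e^{\lambda t}).$$
Thus the polynomial $h(t)=\langle(e^{t(\alpha-\lambda)}X)u,\phi\rangle$ satisfies
$$|h(t)|\leq A\,\|\phi\|_q\,e^{(\mu-\lambda)t}+o(1)\qquad\text{as }t\to-\infty.$$

If $\lambda<\mu$, then $h=0$, so $Xu=0$. The same holds for $\alpha X\in V_\lambda$, and both claims follow. If $\lambda=\mu$, then $h$ is constant and $|h(0)|\leq A\|\phi\|_q$. This bound shows by duality that $Xu\in L^p(B(e,R))$, and the identity $h'(0)=0$ says that $((\alpha-\mu)X)u=0$.
\end{proof}

Characters are recognized by their derivatives in generating directions.

\begin{lemma}\label{constant}
Let $V$ be a subspace that generates $\n$, and let $v:N\to\R$ be continuous. If the distribution $Xv$ is a constant for each $X\in V$, then $v-v(e)$ is a character. If all these constants are zero, then $v$ is constant.
\end{lemma}

\begin{proof}
If $Xv$ and $Yv$ are constants, then $[X,Y]v=X(Yv)-Y(Xv)=0$. So $Xv$ is a constant for every $X\in\n$, and these constants all vanish if those for $X\in V$ do. Hence $v$ is smooth and its differential is left invariant. For each $g$, the function $x\mapsto v(gx)-v(x)$ therefore has zero differential, and equals $v(g)-v(e)$.
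\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Phi$ be the boundary extension of a quasi-isometry $X_\alpha\to X_\beta$. We may assume that $\Phi(\infty_1)=\infty_2$. This is known \cite{Cor18}, and the argument is short. Suppose that $\Phi(\infty_1)\in N_2$, and let $L_2$ be a nontrivial left translation of $N_2$. Both $\Phi^{-1}L_2\Phi(\infty_1)$ and $\Phi^{-1}(\infty_2)$ lie in $N_1$, so a left translation $L_1$ of $N_1$ takes the first point to the second. Then $\Phi L_1\Phi^{-1}L_2\Phi$ extends a quasi-isometry and sends $\infty_1$ to $\infty_2$.

By (Fact 2), $\Phi:(N_1,\varrho_\alpha)\to(N_2,\varrho_\beta)$ is quasisymmetric. This remains true when either quasi-metric is replaced by a distance comparable to one of its powers. For large $a$, (Fact 3) gives such distances, homogeneous for $a\alpha$ and $as\beta$ respectively. These two derivations have the same trace, so it is enough to prove the following.

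\begin{lemma}\label{induction}
Let $N_1$ and $N_2$ carry an $\alpha$-homogeneous and a $\beta$-homogeneous distance respectively, with $\tr(\alpha)=\tr(\beta)=Q$. If there is a quasisymmetric homeomorphism $\Phi:N_1\to N_2$, then $P_\alpha=P_\beta$.
\end{lemma}

\begin{proof}
The groups are homeomorphic, so they have the same dimension $n$. We use induction on $n$. For $n=1$ both polynomials are $z-Q$.

Let $n\geq2$. Exchanging the groups if necessary, we may assume that $\mu:=\mu(\beta)\geq\mu(\alpha)$. Fix a character $\chi$ of $N_2$ of weight $\mu$. By (C1), the $\alpha$-invariant subspace $V=V_{\leq\mu}$ of $\n_1$ generates $\n_1$. We denote the dilations of $N_1$ by $\tau_t$ and those of $N_2$ by $\sigma_t$.

\medskip
\noindent\emph{Step 1: differentiating $u=\chi\circ\Phi$.} Since $\mu$ is one of the $n\geq2$ positive eigenvalues of $\beta$, we have $p:=Q/\mu>1$. By (C2),
$$|u(xg)-u(x)|^p\leq C^p\,d(\Phi(x),\Phi(xg))^Q,$$
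so Lemma \ref{volume} shows that $u$ satisfies (\ref{holder}). By Lemma \ref{derivative},
\begin{equation}\label{eigen}
Xu\in L^1_{\mathrm{loc}}(N_1)\quad\text{and}\quad(\alpha X)u=\mu\,Xu\qquad\text{for all }X\in V.
\end{equation}
As $u$ is not constant, these derivatives are not all zero, by Lemma \ref{constant}. Apply (Fact 4) to the derivatives along a basis of $V$, and choose a common Lebesgue point $x_0$ at which they do not all vanish. Replacing $\Phi$ by $x\mapsto\Phi(x_0)^{-1}\Phi(x_0x)$, we may assume that $x_0=e$ and $\Phi(e)=e$. There is then a nonzero linear form $\ell$ on $V$ such that the mean of $|Xu-\ell(X)|$ over $B(e,r)$ tends to $0$ with $r$, for every $X\in V$. After a change of variables, this reads
\begin{equation}\label{lebesgue}
(Xu)\circ\tau_{-k}\longrightarrow\ell(X)\quad\text{in }L^1_{\mathrm{loc}}(N_1)\text{ as }k\to\infty.
\end{equation}
By (\ref{eigen}), $\ell\circ\alpha=\mu\ell$ on $V$.

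\medskip
\noindent\emph{Step 2: blowing up.} Fix $y_0\in N_1$ with $d(e,y_0)=1$, and put
$$\Phi_k=\sigma_{s_k}\circ\Phi\circ\tau_{-k},$$
where $s_k$ is chosen so that $d(e,\Phi_k(y_0))=1$. These maps fix $e$ and are quasisymmetric with the same function $\eta$ as $\Phi$. By Lemma \ref{compact}, they converge locally uniformly, along a subsequence, to a quasisymmetric homeomorphism $\Psi:N_1\to N_2$ with $\Psi(e)=e$. We claim that $v=\chi\circ\Psi$ is a character of $N_1$ of weight $\mu$.

We have $\chi\circ\Phi_k=e^{\mu s_k}\,u\circ\tau_{-k}$. For $X\in V$, the chain rule and (\ref{eigen}) give
\begin{equation}\label{chain}
X(\chi\circ\Phi_k)=e^{\mu s_k}\big((e^{-k\alpha}X)u\big)\circ\tau_{-k}=c_k\,(Xu)\circ\tau_{-k},\qquad c_k=e^{\mu(s_k-k)}.
\end{equation}
Along the subsequence, the left side converges to $Xv$ as a distribution. Choose $X$ with $\ell(X)\neq0$, and pair (\ref{chain}) with a test function of integral one. By (\ref{lebesgue}), $c_k$ converges to a finite number $c$. Passing to the limit in (\ref{chain}) for arbitrary $X$, we obtain
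$$Xv=c\,\ell(X)\qquad\text{for all }X\in V.$$
By Lemma \ref{constant}, $v$ is a character. It is nonzero because $\Psi$ is onto. The identity $v_*\circ\alpha=\mu v_*$ holds on $V$, where $v_*=c\,\ell$, and on $[\n_1,\n_1]$, where both sides vanish. By (C1) it holds on $\n_1$, which proves the claim.

\medskip
\noindent\emph{Step 3: passing to the kernels.} Since $v=\chi\circ\Psi$, the map $\Psi$ restricts to a quasisymmetric homeomorphism of $\ker v$ onto $\ker\chi$. By (C3), these groups have dimension $n-1$, and their distances are homogeneous for the restricted derivations $\alpha'$ and $\beta'$. Both of these have trace $Q-\mu$. The induction hypothesis gives $P_{\alpha'}=P_{\beta'}$, and so
$$P_\alpha(z)=(z-\mu)P_{\alpha'}(z)=(z-\mu)P_{\beta'}(z)=P_\beta(z).\qedhere$$
\end{proof}

\end{document}
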